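# Second-order moments of Hawkes processes without Tauberian theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Horst and Xu obtained two-term expansions of the mean and variance of subcritical and critical Hawkes processes by developing a second-order Tauberian theory. We derive these expansions from one identity, obtained by inserting a power function into the renewal equation. The proof uses no Laplace transform, Tauberian theorem or renewal theorem. It removes their sign and monotonicity assumptions on the resolvent and corrects two clauses of their statement. Independently, we give a short proof of their second-order Karamata and Wiener Tauberian theorems.

## 1. Results

Limits are taken as $t\to\infty$. We write $f*g(t)=\int_0^tf(t-s)g(s)\,ds$, so $1*f$ is the primitive of $f$. Powers such as $f^2$ are pointwise, and $B$ is the beta function.

The class $\mathrm{RV}_\alpha$ consists of the measurable functions $F$, eventually positive or eventually negative, with $F(tx)/F(t)\to x^\alpha$ for all $x>0$. Given $\rho\le0$ and $A\in\mathrm{RV}_\rho$ with $A\to0$, such an $F$ belongs to $\mathrm{2RV}_{\alpha,\rho}(A)$ if
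$$\frac{F(tx)/F(t)-x^\alpha}{A(t)}\to x^\alpha\int_1^xu^{\rho-1}du\qquad(x>0).$$

Let $N$ be the Hawkes process with intensity $\Lambda(t)=\mu+\int_{(0,t)}\phi(t-s)\,dN(s)$, where $\mu>0$, $\phi\ge0$ and $m=\int_0^\infty\phi\in(0,1]$. Put
$$\Phi(t)=\int_t^\infty\phi,\qquad \Psi_k(t)=\int_0^ts^k\phi(s)\,ds,\qquad \sigma=\Psi_1(\infty)=\int_0^\infty\Phi .$$
Let $R=\sum_{n\ge1}\phi^{*n}$ be the resolvent and $U=1+1*R$ the renewal function.

The following is the main theorem of Horst and Xu [9, Theorem 5.9], corrected and under weaker hypotheses.

**Theorem A.**

**(1) Subcritical case.** Let $m<1$, $a=1/(1-m)$ and $J=1*\Phi$. Then
$$\mathbf EN(t)-\mu at\sim-\mu a^2J(t).$$
If $\sigma=\infty$, then $\operatorname{Var}N(t)-\mu a^3t\sim-3\mu a^4J(t)$. If $\sigma<\infty$, then $J\to\sigma$ and
$$\operatorname{Var}N(t)-\mu a^3t\to-3\mu a^4\sigma+\mu a\int_0^\infty(a-U)^2 .$$
If $\Phi\in\mathrm{RV}_{-\alpha}$, then $J\sim t\Phi/(1-\alpha)$ for $0\le\alpha<1$, and $J\sim\Psi_1$ for $\alpha=1$.

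**(2) Weakly critical case.** Let $m=1$ and $\sigma<\infty$. In each case of the table,
$$\mathbf EN(t)-\frac{\mu t^2}{2\sigma}\sim\frac{\mu\,tL(t)}{(1+\theta)\sigma^2},\qquad
\operatorname{Var}N(t)-\frac{\mu t^4}{12\sigma^3}\sim\frac{2\mu\,t^3L(t)}{(1+\theta)(3+\theta)\sigma^4}.$$

| | Hypothesis | $\theta$ | $L(t)$ |
|---|---|---|---|
| (a) | $\Phi\in\mathrm{RV}_{-1}$ | $1$ | $t(\sigma-\Psi_1(t))$ |
| (b) | $\Phi\in\mathrm{RV}_{-\alpha}$, $1<\alpha<2$ | $2-\alpha$ | $t^2\Phi(t)/((\alpha-1)(2-\alpha))$ |
| (c) | $\Phi\in\mathrm{RV}_{-2}$, $\Psi_2(\infty)=\infty$ | $0$ | $\Psi_2(t)/2$ |
| (d) | $\Psi_2(\infty)<\infty$ | $0$ | $\Psi_2(\infty)/2$ |

**(3) Strongly critical case.** Let $m=1$ and $\Phi\in\mathrm{2RV}_{-\alpha,\rho}(A)$, with $0<\alpha<1$ and $\alpha-1<\rho<0$. Then $t^\alpha\Phi(t)\to c\in(0,\infty)$. Put
$$C=\frac1{c\,\Gamma(1-\alpha)\Gamma(1+\alpha)},\qquad q=\frac{\Gamma(1+\alpha)\Gamma(1-\alpha+\rho)}{\Gamma(1-\alpha)\Gamma(1+\alpha+\rho)} .$$
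Then
$$\mathbf EN(t)-\frac{\mu C\,t^{1+\alpha}}{1+\alpha}\sim-\frac{\mu Cq}{1+\alpha+\rho}\,t^{1+\alpha}\frac{A(t)}\rho$$
and
$$\begin{aligned}
&\operatorname{Var}N(t)-\mu C^3B(1+2\alpha,1+\alpha)\,t^{1+3\alpha}\\
&\qquad\sim-\mu C^3q\,\big[B(1+\alpha+\rho,1+2\alpha)+2B(1+2\alpha+\rho,1+\alpha)\big]\,t^{1+3\alpha}\frac{A(t)}\rho .
\end{aligned}$$

This gives every assertion of [9, Theorem 5.9], with the same constants, except for two that are false as printed (see Section 5).

- The variance formula in clause (1.c) omits the term $\mu a\int_0^\infty(a-U)^2$.
- Clause (3.a) claims remainders $o(1)$ and $o(t)$ when $\rho<-\alpha$. The argument given there yields $o(t)$ and $o(t^{1+2\alpha})$. Part (3) implies these bounds and gives the exact remainders.

### Previous work

The only proof of these expansions that I know is that of [9]. It first determines the pointwise second-order behaviour of $U$, by a different method in each regime.

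- The subcritical case uses a result of Chover, Ney and Wainger.
- The weakly critical case uses Karamata's Tauberian theorem. It assumes that $R-1/\sigma$ is eventually of one sign [9, Proposition 5.6].
- The strongly critical case uses second-order versions of Karamata's integration, representation and Tauberian theorems. It assumes that $U-Ct^\alpha$ is eventually monotone.

For $m=1$ and $\sigma<\infty$, pointwise remainder theorems for $U$ go back to Teugels, Mohan and Sgibnev; see Doney [4]. We do not need them.

### What is new

The moments depend only on averages of $U$, so pointwise second-order information is unnecessary. If $P$ is the expected leading term of $U$, then
$$1*(U-P)=U*h,\qquad h=1-P+\phi*P .$$
The residual $h$ is explicit. A **second-order** question about $U$ thus becomes a **first-order** question about a convolution. Even $U\sim P$ follows directly from $h\to0$.

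Subtracting $t/\sigma$ in the renewal equation is classical [5, Chapter XI]. Our contribution is to use this device in all three regimes, with a companion bound on $1*|U-P|$ that replaces the Tauberian conditions. Besides removing both assumptions on the resolvent, this removes regular variation from the subcritical expansions. It also covers $\rho=-\alpha$, which [9, Theorem 5.9] omits.

Section 4 reproves the Tauberian theorems of [9], although Theorem A no longer needs them. No result of [9] is used in our proofs.

## 2. Two elementary lemmas

The only theorem on regular variation used for Theorem A is Karamata's integration theorem [2, Propositions 1.5.8–1.5.10]. For locally integrable $f\in\mathrm{RV}_p$, it says:

- If $p>-1$, then $1*f\sim tf/(p+1)$.
- If $p<-1$, then $\int_t^\infty f\sim tf/|p+1|$.
- If $p=-1$ and $f\ge0$, then $1*f$ is slowly varying and $tf=o(1*f)$. The same holds for $\int_t^\infty f$ when it is finite.

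The first lemma is known [10, Lemma 3]. We prove it by telescoping.

**Lemma 1.** *Let $\rho<0$ and $A\in\mathrm{RV}_\rho$. Then $F\in\mathrm{2RV}_{\alpha,\rho}(A)$ if and only if $F(t)-ct^\alpha\sim ct^\alpha A(t)/\rho$ for some $c\ne0$.*

*Proof.* Put $f=\log|t^{-\alpha}F|$. Since $A\to0$, the two conditions read
$$\frac{f(tx)-f(t)}{A(t)}\to\frac{x^\rho-1}\rho\quad(x>0),\qquad\text{and}\qquad f(t)-\log|c|\sim \frac{A(t)}\rho .$$
The second clearly implies the first. Assume the first. Since $|A(2t)|\le2^{\rho/2}|A(t)|$ for large $t$, dominated convergence gives
$$\sum_{n\ge0}\frac{f(2^{n+1}t)-f(2^nt)}{A(t)}\to\sum_{n\ge0}2^{n\rho}\,\frac{2^\rho-1}\rho=-\frac1\rho .$$
In particular $\lim_nf(2^nt)$ exists. It is independent of $t$, because $f(2^ntx)-f(2^nt)\to0$ as $n\to\infty$. Call it $\log|c|$. The last display is then the second condition. ∎

Say that a locally integrable function $g$ has **order** $\theta\ge0$ if
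$$1*g\in\mathrm{RV}_\theta\qquad\text{and}\qquad 1*|g|=O(|1*g|).$$
The second condition is automatic when $g\ge0$. Both hold when $g\in\mathrm{RV}_{\theta-1}$ and $\theta>0$.

**Lemma 2.** *Let $g$ have order $\theta$, and let $w_t\to w$ uniformly on $[0,1]$, with $w_t$ measurable and $w$ continuous. Then*
$$\frac1{1*g(t)}\int_0^tw_t(s/t)\,g(s)\,ds\to\int_{[0,1]}w(x)\,d(x^\theta),$$
*where $d(x^0)$ means the unit mass at $0$.*

*Proof.* For large $t$, the left side is a linear functional of $w_t$ whose norm, for the supremum norm, is bounded in $t$. So it suffices to take $w_t=w=\mathbf 1_{[0,x]}$ with $0<x\le1$, since combinations of these functions approximate continuous functions uniformly. For such $w$ the claim is the definition of $1*g\in\mathrm{RV}_\theta$. ∎

We will use the following special case. Let $V\ge0$ be nondecreasing, with $V\sim Ct^\gamma$ and $C,\gamma>0$. For each $\varepsilon>0$ we have $|V(s)-Cs^\gamma|\le\varepsilon s^\gamma+O(1)$. Hence
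$$V(tx)/(Ct^\gamma)\to x^\gamma\quad\text{uniformly on }[0,1].\tag{1}$$
Lemma 2 with $w(x)=(1-x)^\gamma$, and the bound $V*|g|\le V\cdot(1*|g|)$, now give
$$V*g\sim\frac{\Gamma(1+\gamma)\Gamma(1+\theta)}{\Gamma(1+\gamma+\theta)}\,Ct^\gamma\,(1*g),\qquad V*|g|=O(|V*g|).\tag{2}$$

## 3. Proof of Theorem A

### 3.1. Exact identities

The resolvent $R\ge0$ is locally integrable, and for locally bounded $x$ and $f$, iteration gives
$$x=f+\phi*x\iff x=f+R*f.\tag{3}$$
In particular $U=1+\phi*U$.

We first derive the moment formulas by the martingale argument of [1]:
$$\mathbf EN=\mu\,(1*U),\qquad \operatorname{Var}N=\mu\,(U*U^2).\tag{4}$$
Stopping at the $n$th event shows that $v_n=\mathbf E\min(N,n)$ satisfies $v_n\le\mu t+\phi*v_n$. Thus $v_n\le\mu(1*U)$ by (3), and $\mathbf EN(t)<\infty$. So $M=N-1*\Lambda$ is a square-integrable martingale with $\mathbf E\langle M\rangle=\mathbf EN$. Since $N=\mu t+M+\phi*N$, equation (3) gives
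$$N(t)=\mu\,(1*U)(t)+\int_0^tU(t-s)\,dM(s).$$
Taking expectations and using the martingale isometry proves (4).

Now take any continuous function $P$ and put
$$D=U-P,\qquad h=1-P+\phi*P.$$
Then $D=h+\phi*D$. By (3) and $R\ge0$,
$$\boxed{\,D=h+R*h,\qquad 1*D=U*h,\qquad 1*|D|\le U*|h|.\,}\tag{5}$$
Also $U*U^2-P*P^2=D*U^2+P*\big(D(U+P)\big)$. Therefore (4) becomes
$$\begin{aligned}
\mu^{-1}\mathbf EN-1*P&=1*D,\\
\mu^{-1}\operatorname{Var}N(t)-P*P^2(t)&=\int_0^tD(s)\Big[U(t-s)^2+P(t-s)\big(U(s)+P(s)\big)\Big]ds .
\end{aligned}\tag{6}$$

### 3.2. The subcritical case

Take $P=a$, so that $h=-a\Phi$. The function $r=a-U$ decreases to $0$, because $U(\infty)=\sum_{n\ge0}m^n=a$.

Let $g$ be $\Phi$ or $r$, and let $f$ be bounded with $f\to b\ne0$. Then $f*g\sim b\,(1*g)$. Indeed, if $|f-b|\le\varepsilon$ on $[T,\infty)$, then
$$|(f-b)*g(t)|\le\varepsilon\,(1*g)(t)+\|f-b\|_\infty\int_{t-T}^tg .$$
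The last integral tends to $0$, while $1*g$ is positive and nondecreasing.

Hence $1*r=a\,U*\Phi\sim a^2J$ and $U^2*r\sim a^4J$. The first relation gives the mean. For the variance, (6) reads
$$\mu^{-1}\operatorname{Var}N-a^3t=-U^2*r-2a^2(1*r)+a(1*r^2)=-(3+o(1))\,a^4J+a(1*r^2).$$
If $\sigma=\infty$, then $1*r^2=o(J)$ because $r\to0$. If $\sigma<\infty$, then $r$ and $r^2$ are integrable. This proves both variance formulas. The equivalents for $J=\Psi_1+t\Phi$ follow from Karamata's theorem. ∎

### 3.3. Both critical cases at once

Let $m=1$ and $P=Ct^\gamma$, with any $C,\gamma>0$. Since $P=1*P'$ and $1-1*\phi=\Phi$, the residual is
$$h=1-\Phi*P'.$$

**Proposition 3.** *Suppose that $h\to0$ and that $h$ has order $\theta$. Put $\kappa=\gamma+\theta$ and*
$$\Delta=\frac{\Gamma(1+\gamma)\Gamma(1+\theta)}{\Gamma(1+\kappa)}\,P\cdot(1*h).$$
*Then*
$$\mu^{-1}\mathbf EN-1*P\sim\Delta,\qquad
\mu^{-1}\operatorname{Var}N-P*P^2\sim\kappa\big[B(\kappa,1+2\gamma)+2B(\kappa+\gamma,1+\gamma)\big]P^2\Delta .$$

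Here $1*P=Ct^{1+\gamma}/(1+\gamma)$ and $P*P^2=C^3B(1+2\gamma,1+\gamma)t^{1+3\gamma}$.

*Proof.* We first show that $U\sim P$. From $1=\Phi+\phi*1$ and (3) we get
$$\Phi+R*\Phi=1.\tag{7}$$
Choose $\delta>0$ with $\Phi(\delta)>0$. Then (7) gives $\int_{t-\delta}^tR\le1/\Phi(\delta)$, so $\int_{t-T}^tR=O(1)$ for every $T$. Given $\varepsilon>0$, choose $T$ with $|h|\le\varepsilon$ on $[T,\infty)$. By (5),
$$|U(t)-P(t)|\le\varepsilon U(t)+\|h\|_\infty\int_{t-T}^tR=\varepsilon U(t)+O(1).$$
Since $P\to\infty$, this proves $U\sim P$.

Now (5) and (2) show that $1*D=U*h\sim\Delta$ and that $D$ has order $\kappa$. This gives the mean.

For the variance, divide the bracket in (6) by $P(t)^2$ and put $s=tx$. By (1), the result converges uniformly on $[0,1]$ to
$$w(x)=(1-x)^{2\gamma}+2x^\gamma(1-x)^\gamma .$$
Apply Lemma 2 to $D$. The integral $\int_0^1w(x)\,\kappa x^{\kappa-1}dx$ is the stated constant. ∎

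It remains to compute the residual in each case.

**Proof of part (2).** Take $P=t/\sigma$. Then $h=Q/\sigma$, where $Q(t)=\int_t^\infty\Phi$ decreases to $0$. For $\gamma=1$ we have $w=1-x^2$, so the variance constant is $2/(3+\theta)$. We therefore only need $1*Q\sim L\in\mathrm{RV}_\theta$.

In case (a), Karamata's theorem gives $Q\in\mathrm{RV}_0$, $1*Q\sim tQ$ and $\sigma-\Psi_1=Q+t\Phi\sim Q$. In case (b), it gives $Q\sim t\Phi/(\alpha-1)$ and $1*Q\sim tQ/(2-\alpha)$.

For the other cases put $S(t)=\int_0^ts\Phi(s)\,ds$. Then
$$1*Q=\int_0^\infty\min(s,t)\Phi(s)\,ds=S+tQ,\qquad \Psi_2=2S-t^2\Phi .$$
In case (c), $S\in\mathrm{RV}_0$ and $tQ\sim t^2\Phi=o(S)$. In case (d), monotone convergence gives $1*Q\to S(\infty)=\Psi_2(\infty)/2$. ∎

**Proof of part (3).** By Lemma 1, the limit $c$ exists and
$$g:=ct^{-\alpha}-\Phi\sim-ct^{-\alpha}A/\rho .$$
So $g$ has order $1-\alpha+\rho>0$, and $1*g\sim tg/(1-\alpha+\rho)$.

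Take $P=Ct^\alpha$. The choice of $C$ means that $(ct^{-\alpha})*P'=cC\alpha B(1-\alpha,\alpha)=1$. Since $s^\alpha\Phi(s)$ is bounded, dominated convergence gives
$$\Phi*P'(t)=C\alpha\int_0^1t^\alpha\Phi(tx)(1-x)^{\alpha-1}dx\to1 .$$
Thus $h\to0$. Moreover $h=g*P'$, so $1*h=P*g$ and $1*|h|\le P*|g|$. By (2), $h$ has order $1+\rho$ and
$$1*h\sim-\frac{\Gamma(1-\alpha+\rho)}{\Gamma(1-\alpha)\Gamma(2+\rho)}\,\frac{tA}{\rho}.$$
Proposition 3 applies with $\kappa=1+\alpha+\rho$ and $\Delta\sim-Cq\,t^{1+\alpha}A/(\kappa\rho)$. This gives both formulas and completes the proof of Theorem A. ∎

## 4. The second-order Tauberian theorems

This section is independent of Section 3. Let $\mathscr W_\alpha$ be the class of locally integrable $K\ge0$ on $[0,\infty)$ such that, for some $\delta>0$,
$$\int_0^\infty(x^{\alpha-\delta}+x^{\alpha+\delta})K(x)\,dx<\infty,\qquad \int_0^\infty x^{\alpha+i\xi}K(x)\,dx\ne0\quad(\xi\in\mathbb R).$$
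For example, $e^{-x}\in\mathscr W_\alpha$ for $\alpha>-1$. Write $F_K(t)=\int_0^\infty K(x)F(tx)\,dx$.

**Theorem B** ([9, Theorems 4.1, 4.3 and 4.4]). *Let $F$ be measurable, locally bounded on $[0,\infty)$, and eventually positive or eventually negative.*

1. *Let $\alpha\in\mathbb R$ and $K\in\mathscr W_\alpha$. If $F\in\mathrm{2RV}_{\alpha,0}(A)$, then $F_K\in\mathrm{2RV}_{\alpha,0}(A)$. The converse holds if $t^{-\alpha}F$ is eventually monotone.*
2. *Let $K(x)=e^{-x}$ and $-1-\alpha<\rho<0$. If $F\in\mathrm{2RV}_{\alpha,\rho}(A)$, then $F_K\in\mathrm{2RV}_{\alpha,\rho}\big(\frac{\Gamma(1+\alpha+\rho)}{\Gamma(1+\alpha)}A\big)$. The converse holds if $t^{-\alpha}F\to c\ne0$ and $F-ct^\alpha$ is eventually monotone.*

Earlier results of this kind are due to de Haan [7], Bingham and Teugels [3], Geluk and de Haan [6], and Mao and Hua [11]. The proof of part 1 in [9] uses the Wiener–Pitt theorem and, twice, an integral characterization of de Haan's class $\Pi$.

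We instead apply one first-order lemma to differences, in the spirit of [3]. Because the Mellin transform of $K$ is smooth, Wiener's theorem can be replaced by plain division of Fourier transforms, an idea of Kac [8]. The subtraction used for part 2 is the same as in [9].

**Normalization.** For $K\in\mathscr W_\beta$, put $k_\beta=\int_0^\infty x^\beta K(x)\,dx$. Let $X$ have density $x^\beta K(x)/k_\beta$, and set $Tu(t)=\mathbf Eu(tX)$. If $u=t^{-\beta}F$, then $F_K=k_\beta t^\beta\,Tu$.

Replacing $u(t)$ by $u(\max(t,t_0))$ changes $Tu(t)$ by
$$O\Big(t^{-\beta}\int_0^{t_0/t}K+\mathbf P(X<t_0/t)\Big)=O(t^{-\eta})\quad\text{for some }\eta>0 .$$
For the first term use local integrability if $\beta>0$, and the moment of order $\beta-\delta$ if $\beta\le0$. For the second use $\mathbf EX^{-\delta}<\infty$. When $K=e^{-x}$, local integrability of $F$ suffices, since the first term is then $O(t^{-\beta-1})$.

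Such an error is negligible against every slowly varying function. We may therefore assume that $u$ is bounded on bounded sets. If $u$ is eventually monotone or eventually of one sign, we may assume that it is so everywhere.

Fix $\lambda>1$ with $p=\mathbf P(1/\lambda\le X\le\lambda)>0$.

**Lemma 4.** *Let $u$ be measurable and bounded on bounded sets, and let $\ell\in\mathrm{RV}_0$.*

(a) *If $u\sim\ell$, then $Tu\sim\ell$.*

(b) *If $Tu\sim\ell$ and $u=O(|\ell|)$, then $\int_1^zu(ts)\,ds/s\sim\ell(t)\log z$ for each $z>1$.*

(c) *If $Tu\sim\ell$, $u$ does not change sign, and $t^bu$ is eventually monotone for some real $b$, then $u\sim\ell$.*

*Proof.* We may assume that $\ell$ is positive and bounded away from $0$ and $\infty$ on bounded sets. Potter's bound [2, Theorem 1.5.6] then says that $\ell(tx)/\ell(t)\le\mathrm{const}\cdot\max(x^\delta,x^{-\delta})$. In (a) and (b) the function $v=u/\ell$ is bounded, so dominated convergence gives
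$$|Tu(t)/\ell(t)-Tv(t)|\le\|v\|_\infty\,\mathbf E\,|\ell(tX)/\ell(t)-1|\to0 .$$

(a) Here $v\to1$, hence $Tv\to1$.

(b) Put $I_\psi(t)=\int_{\mathbb R} v(te^y)\psi(y)\,dy$, and let $k$ be the density of $\log X$. We know that $I_k=Tv\to1$. The Fourier transform $\hat k$ is smooth and has no zeros. So if $\hat\psi\in C_c^\infty$, then $\hat\psi/\hat k\in C_c^\infty$ is the transform of some $w\in L^1$, and
$$I_\psi(t)=\int_{\mathbb R} I_k(te^y)\,w(y)\,dy\to\int w=\int\psi .$$
Such $\psi$ are dense in $L^1(\mathbb R)$ and $v$ is bounded, so this limit holds for all $\psi\in L^1$. Take $\psi=\mathbf 1_{[0,\log z]}$.

(c) Here $u\ge0$. If $t^bu$ is eventually nondecreasing, then for large $t$ and $1\le s\le z$,
$$p\lambda^{-2|b|}u(t)\le Tu(\lambda t),\qquad z^{-|b|}u(t)\le u(ts)\le z^{|b|}u(tz).$$
The first inequality shows that (b) applies. Insert the other two in (b) and let $z\downarrow1$. In the nonincreasing case use $Tu(t/\lambda)$, and exchange $u(t)$ and $u(tz)$ in the two-sided bound. ∎

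**Proof of Theorem B(1).** Take $\beta=\alpha$, let $f$ be $t^{-\alpha}F$ normalized as above, and put $g=Tf$. The operator $\nabla_yf(t)=f(ty)-f(t)$ commutes with $T$. The assertions about $F$ and $F_K$ say, respectively, that for every $y>1$,
$$\nabla_yf\sim fA\log y\qquad\text{and}\qquad\nabla_yg\sim gA\log y .$$
(Each implies slow variation, and then the same relation for $y<1$.) Lemma 4(a), applied to $f$ and to $\nabla_yf$, shows that the first implies the second.

Conversely, assume the second, with $f$ monotone. Lemma 4(c) gives $f\sim g$. Changing the sign of $F$ if necessary, take $f$ nondecreasing. Then $\ell=gA$ is eventually positive, and
$$0\le p\,\nabla_yf(t)\le g(\lambda ty)-g(t/\lambda)=O(\ell(t)).$$
So Lemma 4(b) gives $\int_1^z\nabla_yf(ts)\,ds/s\sim\ell(t)\log y\log z$. For $1\le s\le z$,
$$f(ty)-f(tz)\le\nabla_yf(ts)\le f(tyz)-f(t).$$
Given $1<z<x$, use the right inequality with $y=x/z$ and the left one with $y=xz$. We obtain
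$$\log(x/z)\le\liminf\frac{\nabla_xf}\ell\le\limsup\frac{\nabla_xf}\ell\le\log(xz).$$
Letting $z\downarrow1$ gives $\nabla_xf\sim fA\log x$. ∎

**Proof of Theorem B(2).** In both directions $F\sim ct^\alpha$ for some $c\ne0$, so $F_K\sim c\,\Gamma(1+\alpha)t^\alpha$ by Lemma 4(a). Take $\beta=\alpha+\rho$ and $G=F-ct^\alpha$. Then $G_K=F_K-c\,\Gamma(1+\alpha)t^\alpha$. By Lemma 1, the assertions about $F$ and $F_K$ say that
$$G\sim ct^\alpha A/\rho\qquad\text{and}\qquad G_K\sim\Gamma(1+\beta)\,ct^\alpha A/\rho .$$
With $u=t^{-\beta}G$, normalized as above, and $\ell=ct^{-\rho}A/\rho$, these are $u\sim\ell$ and $Tu\sim\ell$. Apply Lemma 4(a) and (c), noting that an eventually monotone $G$ eventually does not change sign. ∎

## 5. The two corrections are necessary

Nothing in this section is needed for the proofs above.

**Clause (1.c).** The limit of $\operatorname{Var}N(t)-\mu a^3t$ claimed in [9] is $-3\mu a^4\sigma$. The extra term in Theorem A(1) is strictly positive for every kernel, because $U$ is continuous and $U(0)=1<a$.

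As a check on our formula, take $\phi=\frac12e^{-t}$. Then $U=2-e^{-t/2}$, and direct integration gives $U*U^2=8t-22+o(1)$. Our two terms are $-24\mu$ and $2\mu$.

**Clause (3.a).** Take $\phi=-\Phi'$, where
$$\Phi(t)=\tfrac12\big[(1+t)^{-1/4}+(1+t)^{-3/4}\big].$$
Here $\alpha=1/4$ and $\rho=-1/2<-\alpha$. By Theorem A(3), the two remainders are asymptotic to nonzero multiples of $t^{3/4}$ and $t^{5/4}$. So they are not $o(1)$ and $o(t)$.

This kernel also satisfies the monotonicity hypothesis of [9]. Denote Laplace transforms by tildes. Since $\Phi$ is completely monotone, $\tilde\Phi$ is a Stieltjes function. If $f\not\equiv0$ is a Stieltjes function, then so is $1/(zf(z))$ [12, Chapter 7]. By (7), $1+\tilde R(z)=1/(z\tilde\Phi(z))$. Hence $R(t)=\int e^{-tx}\nu(dx)$ for a positive measure $\nu$.

The transform of $(1+t)^{-b}$, for $0<b<1$, is $e^z\big(\Gamma(1-b)z^{b-1}-\int_0^1e^{-zs}s^{-b}ds\big)$. So, as $z\to0$ in the closed upper half-plane,
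$$1+\tilde R(z)=b_1z^{-1/4}-b_2z^{1/4}+O(|z|^{1/2}),\qquad b_1=\frac2{\Gamma(3/4)},\quad b_2=\frac{2\Gamma(1/4)}{\Gamma(3/4)^2}.$$
By Stieltjes inversion, $\nu$ has no atom at $0$, and near $0$ it has density
$$\frac{b_1x^{-1/4}+b_2x^{1/4}}{\pi\sqrt2}+O(x^{1/2}).$$
Integrating against $e^{-tx}$ shows that $R(t)-\frac C4t^{-3/4}$ is asymptotic to a positive multiple of $t^{-5/4}$. Thus $U-Ct^{1/4}$ is eventually increasing, and every hypothesis of clause (3.a) holds.
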